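\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\OO{\mathcal{O}}
\def\T{\mathfrak{Th}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\cV{\mathcal{V}}
\def\cG{\mathcal{G}}
\def\mm{\overline{\mathcal{M}}}
\def\cc{\overline{\mathcal{C}}}

\begin{document}
\title[The universal theta divisor and the Gauss map]{The universal theta divisor and the ramification of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the ramification divisor of the Gauss map, whose equation is a product of $g-1$ determinants, we give a short proof of the theorem of Farkas and Verra that the universal theta divisor over $\cM_g$ is of general type for $g\geq 12$.
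\end{abstract}

\maketitle

For a smooth complex curve $C$ of genus $g$, the effective line bundles of degree $g-1$ form the theta divisor $W_{g-1}(C)\subset \mathrm{Pic}^{g-1}(C)$. As $C$ varies, these divisors make up the \emph{universal theta divisor} $\T_g\rightarrow \cM_g$, the moduli space of pairs $[C,L]$ with $L\in W_{g-1}(C)$. A general such $L$ is represented by exactly one effective divisor, so $\T_g$ is birational to the universal symmetric product $\cc_{g,g-1}:=\mm_{g,g-1}/\mathfrak S_{g-1}$. Farkas and Verra \cite{FV3} showed that $\T_g$ is uniruled for $g\leq 11$, and their main result settles all other genera:

\begin{theorem}\label{main}
If $g\geq 12$, then $\T_g$ is of general type.
\end{theorem}

The core of their proof is the determination of the class in $\mm_{g,g-1}$ of the \emph{antiramification} divisor of the Gauss map. This takes Grothendieck--Riemann--Roch, the Porteous formula, test curves, limit linear series and counts of de Jonqui\`eres type. Mullane \cite[\S 4.4]{Mul} later recovered the class using gluing maps and degenerations of abelian differentials. We give a proof of Theorem \ref{main} that requires no enumerative geometry on $\mm_{g,g-1}$. It rests on two elementary properties of the class
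\begin{equation}\label{defN}
N:=\sum_{i=1}^{g-1}\psi_i-\sum_{k=2}^{g-1}\binom{k+1}{2}\delta_{0:k}\in \mathrm{Pic}(\mm_{g,g-1}),
\end{equation}
which plays the role of the relative canonical class of the family of symmetric products.

\begin{theorem}\label{positivity}
Let $g\geq 4$.

\noindent {\rm (i)} The class $(g+1)N-(g-1)\lambda$ is effective.

\noindent {\rm (ii)} The class $N+m\lambda$ is big for $m\gg 0$.
\end{theorem}

The divisor in (i) is the \emph{ramification} divisor of the Gauss map, possibly together with boundary components which we never need to determine. Part (ii) holds because the Gauss map is generically finite.

Recall that an effective divisor on $\mm_g$ of class $a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i$, with $a,b_i>0$, has \emph{slope} $a/\min_i b_i$, and that $s(\mm_g)$ is the infimum of these slopes. Comparing $N$ with the canonical class of $\cc_{g,g-1}$ gives the following criterion:

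\begin{corollary}\label{criterion}
If $g\geq 4$ and
$$s(\mm_g)<6+\frac{g}{g+1},$$
then $\T_g$ is of general type.
\end{corollary}

Brill--Noether divisors have slope $6+\frac{12}{g+1}$, which accounts for the number $12$ in Theorem \ref{main}. Known divisors on $\mm_g$ verify the criterion for every $g\geq 12$, see Section 3.

\vskip 3pt
The divisor we use is not new. Its components are among the pointed Brill--Noether divisors whose classes were found by Logan \cite[Theorem 5.4]{Log}, and Theorem \ref{positivity}(i), which we prove directly, also follows from his formula. Its analogue for abelian varieties is de Jong's theta function of order $g+1$ on the theta divisor \cite{dJ}. The idea of combining one of Logan's divisors with a divisor of small slope was applied to $\cc_{g,g}$ in \cite{FV2}. Closest to this paper is the work of Schwarz \cite[Theorem 1.6 and \S 4]{S}, who symmetrizes Logan's divisors in every degree. In degree $g-1$ this gives her non-negative Kodaira dimension, under the non-strict form of the inequality in Corollary \ref{criterion}, and to obtain general type she returns to the antiramification divisor.

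The reason is that both \cite{FV3} and \cite{S} prove bigness by splitting off a multiple of $\sum_i\psi_i$ from the canonical class. That requires an effective divisor $c\sum_i\psi_i-b_{0:2}\delta_{0:2}+\cdots$ with $b_{0:2}>3c$, whereas the ramification divisor has $b_{0:2}=3c$. Our observation is that equality suffices: one splits off a multiple of $N+m\lambda$ instead, and this class is big by a standard fibre space argument.

Apart from textbook facts, we quote three things, all of which are also taken as input in \cite{FV3}: the extension of pluricanonical forms on $\cc_{g,n}$, the formula for its canonical class, and the known upper bounds on $s(\mm_g)$. No result proved in \cite{FV3} is used.

\section{Divisor classes on the universal symmetric product}

Throughout, $g\geq 4$ and $n:=g-1$. Picard groups have rational coefficients, and we identify those of a moduli stack and of its coarse space. We write $\alpha\geq \beta$ if $\alpha-\beta$ is the class of an effective $\mathbb Q$-divisor. Let
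$$\pi:\mm_{g,n}\rightarrow \cc_{g,n}\quad \mbox{ and }\quad \phi:\mm_{g,n}\rightarrow \mm_g$$
be the quotient map and the forgetful map. The Hodge class is denoted by $\lambda$ on both $\mm_g$ and $\mm_{g,n}$. It is big on $\mm_g$, being the pull-back of an ample class under the Torelli map to the Satake compactification. The cotangent classes are $\psi_1,\ldots,\psi_n$, and $\delta_{i:T}$ is the class of the boundary divisor $\Delta_{i:T}$, whose general point has a component of genus $i$ carrying exactly the markings in $T$. We put $\delta_{0:k}:=\sum_{|T|=k}\delta_{0:T}$. The total boundary class of $\mm_{g,n}$ is then
$$\delta=\phi^*\bigl(\delta_0+\cdots+\delta_{\lfloor g/2\rfloor}\bigr)+\sum_{k=2}^n\delta_{0:k}.$$

The following is \cite[Theorem 1.1]{FV2}, together with the canonical class formula that precedes it there. Both build on the work of Harris and Mumford \cite{HM}.

\begin{theorem}\label{quoted}
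For $g\geq 4$, every pluricanonical form on the smooth locus of $\cc_{g,n}$ extends to any resolution of singularities. Moreover,
\begin{equation}\label{can}
\pi^*(K_{\cc_{g,n}})=13\lambda+\sum_{i=1}^n\psi_i-2\delta-\delta_{1:\emptyset}-\delta_{0:2}.
\end{equation}
\end{theorem}

Since $\pi$ is finite and surjective, it follows that $\T_g$ is of general type as soon as the class (\ref{can}) is big on $\mm_{g,n}$. We compare this class with
$$K_{\mm_g}=13\lambda-2\bigl(\delta_0+\cdots+\delta_{\lfloor g/2\rfloor}\bigr)-\delta_1.$$

\begin{proposition}\label{compare}
One has $\pi^*(K_{\cc_{g,n}})\geq N+\phi^*(K_{\mm_g})$.
\end{proposition}

\begin{proof}
By (\ref{defN}) and (\ref{can}), the difference of the two sides equals
$$\bigl(\phi^*(\delta_1)-\delta_{1:\emptyset}\bigr)+\sum_{k=3}^n\Bigl(\binom{k+1}{2}-2\Bigr)\delta_{0:k}.$$
This is effective, because $\phi^*(\delta_1)=\sum_T\delta_{1:T}$.
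\end{proof}

\section{The universal ramification locus of the Gauss map}

We first realize $N$ as the determinant of a vector bundle. In the smooth stack of stable $n$-pointed curves of genus $g$, let $U$ be the open substack of curves with at most one node. Its complement has codimension $2$, so equalities and inequalities between divisor classes can be checked on $U$.

Let $f:\cX\rightarrow U$ be the pull-back of the universal \emph{unpointed} stable curve of genus $g$. The Hodge bundle $\mathbb E:=f_*\omega_f$ has rank $g$ and first Chern class $\lambda$. A curve in $U$ either stays stable when the markings are forgotten, or consists of a smooth curve of genus $g$ and a rational tail, which is contracted in $\cX$. The markings therefore define sections $x_1,\ldots,x_n$ of $f$, which may meet each other but avoid the nodes of the fibres. Their images $X_1,\ldots,X_n$ are relative Cartier divisors. For $i\neq j$ we have the standard formulas
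\begin{align*}
K_i&:=c_1\bigl(x_i^*\omega_f\bigr)=\psi_i-\sum_{T\ni i}\delta_{0:T},\\
D_{ij}&:=c_1\bigl(x_j^*\OO_{\cX}(X_i)\bigr)=\sum_{T\ni i,j}\delta_{0:T}.
\end{align*}
Indeed, let $t$ be a local equation of $\Delta_{0:T}$. In suitable fibre coordinates the contraction of the tail is $w\mapsto z=tw$. Hence $dz=t\,dw$, and for $i,j\in T$ the function $z(x_i)-z(x_j)$ is $t$ times a unit. Since $k+\binom{k}{2}=\binom{k+1}{2}$, definition (\ref{defN}) becomes
\begin{equation}\label{Nagain}
N=\sum_{i=1}^n K_i-\sum_{i<j}D_{ij}.
\end{equation}

If $Z$ is a sum of $d$ of the divisors $X_i$, with repetitions allowed, then $\cV(Z):=f_*(\omega_f\otimes \OO_Z)$ is a vector bundle of rank $d$ on $U$. It comes with an evaluation map $\mathbb E\rightarrow \cV(Z)$ and with exact sequences
\begin{equation}\label{seq}
0\longrightarrow x_j^*\bigl(\omega_f(-Z)\bigr)\longrightarrow \cV(Z+X_j)\longrightarrow \cV(Z)\longrightarrow 0.
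\end{equation}
Set $X:=X_1+\cdots+X_n$. Adding the $X_j$ one at a time, we obtain from (\ref{seq}) and (\ref{Nagain})
\begin{equation}\label{detV}
c_1\bigl(\cV(X)\bigr)=\sum_{j=1}^n\Bigl(K_j-\sum_{i<j}D_{ij}\Bigr)=N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{positivity}(i)]
For $1\leq j\leq n$, the evaluation map
$$e_j:\mathbb E\longrightarrow \cV(X+X_j)$$
is a morphism between vector bundles of the same rank $g$. At a point $[C,x_1,\ldots,x_n]\in\cM_{g,n}$ its kernel is $H^0\bigl(C,K_C(-2x_j-\sum_{i\neq j}x_i)\bigr)$. This space vanishes at a general point: if $C$ is not hyperelliptic then $h^0(C,K_C(-2x_j))=g-2$, and each of the other $g-2$ points, chosen generally, lowers the dimension by one. Thus $\det(e_j)\neq 0$, and so $c_1(\cV(X+X_j))\geq \lambda$.

By adjunction, $x_j^*\OO_{\cX}(-X_j)=x_j^*\omega_f$. Using (\ref{seq}) with $Z=X$ and (\ref{detV}), the last inequality reads
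$$N+2K_j-\sum_{i\neq j}D_{ij}\geq \lambda.$$
Now sum over $j$. By (\ref{Nagain}) the left-hand sides add up to $nN+2N$, hence $(g+1)N\geq (g-1)\lambda$.
\end{proof}

\begin{remark}
Suppose that $D=x_1+\cdots+x_n$ is contained in a unique canonical divisor $D+D'$. Then $\prod_j\det(e_j)$ vanishes at $[C,x_1,\ldots,x_n]$ exactly when $D$ and $D'$ have a point in common, which is the condition for the Gauss map to ramify at $D$. This interpretation is not needed in the proof.
\end{remark}

\begin{proof}[Proof of Theorem \ref{positivity}(ii)]
For a general curve $C$, the fibre $F:=\phi^{-1}([C])$ is a smooth projective variety birational to $C^n$, and the complement of $F\cap U$ in $F$ has codimension at least $2$. By (\ref{detV}), the maximal minors of the evaluation map
$$H^0(C,K_C)\otimes \OO_{F\cap U}\longrightarrow \cV(X)_{|F\cap U}$$
extend to sections of a line bundle on $F$ of class $N_{|F}$. The rational map they define is the Gauss map $F\dashrightarrow |K_C|$, which sends a general point $(x_1,\ldots,x_n)$ to the unique canonical divisor containing all the $x_i$. This map is generically finite, since a divisor has only finitely many points. Therefore $N_{|F}$ is big.

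We pass from the fibre to the total space in the usual way. On the projective variety $\mm_{g,n}$, fix a very ample line bundle $A$ and a line bundle $L$ of class $rN$, for some integer $r>0$. For $\ell\geq 1$ put
$$\cG_\ell:=\phi_*\bigl(L^{\otimes \ell}\otimes A^{-1}\bigr).$$
Each $\cG_\ell$ commutes with base change over a dense open subset of $\mm_g$. We take $C$ very general, so that $[C]$ lies in all of these subsets. As $L_{|F}$ is big, Kodaira's lemma \cite[Proposition 2.2.6]{La} gives $H^0(F,L^{\otimes \ell}\otimes A^{-1})\neq 0$ for some $\ell$, hence $\cG_\ell\neq 0$. For a sufficiently ample line bundle $H$ on $\mm_g$, the sheaf $\cG_\ell\otimes H$ then has a non-zero section, which means that
$$\ell rN+\phi^*(H)\geq A.$$
Since $\lambda$ is big on $\mm_g$, we have $\ell r m\lambda\geq H$ for all $m\gg 0$. Thus $\ell r(N+m\lambda)\geq A$, and $N+m\lambda$ is big.
\end{proof}

\section{The Kodaira dimension of \texorpdfstring{$\T_g$}{the universal theta divisor}}

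\begin{proof}[Proof of Corollary \ref{criterion}]
By hypothesis, there is an effective $\mathbb Q$-divisor $D$ on $\mm_g$ with
$$[D]=s\lambda-\sum_{i=0}^{\lfloor g/2\rfloor} b_i\delta_i,\qquad s<6+\frac{g}{g+1},\qquad b_i\geq 1\ \mbox{ for all } i.$$
Removing $\Delta_1$ from $D$ only increases $b_1$, so we may assume that it is not a component of $D$. Attach a pencil of plane cubics, along one of its base points, to a general pointed curve of genus $g-1$. The resulting curves sweep out a dense subset of $\Delta_1$, so a general one meets $D$ non-negatively. They have degrees $1,12,-1$ on $\lambda,\delta_0,\delta_1$ and degree $0$ on the other $\delta_i$, see \cite{HMo}. Hence $b_1\geq 12b_0-s>5$, and therefore
$$K_{\mm_g}\geq K_{\mm_g}-2[D]\geq (13-2s)\lambda.$$
Proposition \ref{compare} now gives
$$\pi^*(K_{\cc_{g,n}})\geq N+(13-2s)\lambda.$$
The bound on $s$ says precisely that $13-2s>-\frac{g-1}{g+1}$. So for $m\gg 0$ the right-hand side is a linear combination, with positive coefficients, of the classes
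$$N-\frac{g-1}{g+1}\,\lambda\quad \mbox{ and }\quad N+m\lambda.$$
By Theorem \ref{positivity}, the first is effective and the second is big. Thus $\pi^*(K_{\cc_{g,n}})$ is big, and we conclude by Theorem \ref{quoted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $g\geq 12$ we name an effective divisor on $\mm_g$ of slope less than $6+\frac{g}{g+1}$.

If $g\geq 13$ is odd, the closure of the locus of curves with a pencil of degree $\frac{g+1}{2}$ is a divisor of slope $6+\frac{12}{g+1}$, see \cite{HM} or \cite[Theorem 1]{EH}.

If $g\geq 14$ is even, the Gieseker--Petri divisor of \cite[Theorem 2]{EH} has slope
$$6+\frac{14g+4}{g(g+2)}<6+\frac{14}{g+1}\leq 6+\frac{g}{g+1}.$$

If $g=12$, the closure of the locus of curves having a model of degree $14$ in $\mathbf P^4$ that lies on a quadric is a divisor of slope
$$\frac{4415}{642}<6+\frac{12}{13},$$
see \cite[Theorem 6.1]{FV1}. In all three cases Corollary \ref{criterion} applies.
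\end{proof}

\begin{remark}
The need for a special divisor in genus $12$, here as in \cite{FV3}, has a geometric explanation. Let $B\subset \mm_{g,g-1}$ be a Lefschetz pencil on a general polarized $K3$ surface of genus $g$, with $g-1$ of its base points marked. Then $B\cdot\lambda=g+1$, $B\cdot \phi^*(\delta_0)=6g+18$ and $B\cdot\psi_i=1$, and $B$ misses the other boundary divisors. By (\ref{can}), $B\cdot \pi^*(K_{\cc_{g,g-1}})=2g-24$. So for $g=12$, in any expression of $\pi^*(K_{\cc_{12,11}})$ as the sum of an ample and an effective $\mathbb Q$-divisor, the effective part contains all these pencils. The same phenomenon was observed for odd spin curves in \cite{FV1}.
\end{remark}

\begin{thebibliography}{HMo}

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{The geometry of the moduli space of odd spin curves}, Ann. of Math. \textbf{180} (2014), 927--970; arXiv:1004.0278.

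\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. \textbf{88} (2013), 587--611; arXiv:1005.5354.

\bibitem[FV3]{FV3} G. Farkas and A. Verra, \emph{The universal theta divisor over the moduli space of curves}, J. Math. Pures Appl. \textbf{100} (2013), 591--605; arXiv:1009.0184.

\bibitem[HMo]{HMo} J. Harris and I. Morrison, \emph{Moduli of curves}, Graduate Texts in Mathematics 187, Springer, 1998.

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[dJ]{dJ} R. de Jong, \emph{Theta functions on the theta divisor}, arXiv:math/0611810.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Log]{Log} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. \textbf{125} (2003), 105--138.

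\bibitem[Mul]{Mul} S. Mullane, \emph{Effective divisors in $\mm_{g,n}$ from abelian differentials}, arXiv:1611.08008.

\bibitem[S]{S} I. Schwarz, \emph{On quotients of $\mm_{g,n}$ by certain subgroups of $S_n$}, arXiv:1904.12448.

\end{thebibliography}
\end{document}
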